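\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\muML}{\mu\mathsf{ML}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\PSpace}{\textnormal{\textsc{PSpace}}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\TwoExpTime}{\textnormal{\textsc{2ExpTime}}}

\title[Modal Separability of Fixpoint Formulae]
{The Complexity of Modal Separability of Fixpoint Formulae: A Short Proof}
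\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Two formulae of the modal $\mu$-calculus are modally separable if some
  fixpoint-free formula holds in all models of the first and in no model of
  the second. Jung and Ko{\l}odziejski proved that deciding this is
  \PSpace-complete over words, \ExpTime-complete over binary and over
  arbitrary models, and \TwoExpTime-complete over models of outdegree at most
  $d$, for each $d\geq 3$. We give a short proof of the whole classification.
  All upper bounds come from one recursion on sets of types, which calls a
  satisfiability test and constructs no automata or games. All lower bounds
  come from one formula, which checks a single tape cell of an alternating
  machine. As a by-product, we show that over arbitrary models separators of
  singly exponential DAG-size suffice.
\end{abstract}

\maketitle

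\section{Introduction}\label{sec:intro}

A formula $\psi$ \emph{separates} $\varphi$ and $\varphi'$ over a class of
models if $\varphi\models\psi$ and $\psi\models\neg\varphi'$ hold over that
class. In the \emph{modal separability problem} the inputs $\varphi,\varphi'$
belong to the modal $\mu$-calculus $\muML$~\cite{Koz83}, and the question is
whether they have a separator in basic modal logic $\ML$. In other words, one
asks whether their models can be told apart by looking a bounded number of
steps ahead. The case $\varphi'=\neg\varphi$ is \emph{modal definability}. The
answer is sensitive to the outdegree of the models, as the following variant
of an example from~\cite{JK26} shows.

\begin{exa}\label{ex:intro}
  Let $\beta$ say that a point satisfying $p$ is reachable, and put
  \[
    \varphi=\Diamond(a\wedge\beta)\wedge\Diamond(a\wedge\neg\beta),\qquad
    \varphi'=\Diamond(\neg a\wedge\beta)\wedge\Diamond(\neg a\wedge\neg\beta).
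  \]
  Over binary trees, $\Box a$ is a separator. Over ternary trees the formulae
  still contradict each other, since together they require four children, but
  they have no separator. Indeed, a root with children $a,a,\neg a$ looks to
  $\ML$ like a root with children $a,\neg a,\neg a$, and the witnesses for
  $\beta$ can be placed too deep for any given modal formula to see them.\qed
\end{exa}

Otto~\cite{Ott99} showed that modal definability is \ExpTime-complete over
all models and over $d$-ary trees for $d\geq2$. Separability was settled by
Jung and Ko{\l}odziejski~\cite{JK24,JK25,JK26}, whose main theorem is displayed
in Table~\ref{tab:main}. The purpose of this paper is to prove that theorem
more simply.

\begin{table}[ht]
  \centering
  \begin{tabular}{c|c|c|c|c}
    & words & binary trees & all models & $d$-ary trees, $d\geq3$\\
    \hline
    complete for & \PSpace & \ExpTime & \ExpTime & \TwoExpTime\\
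    proved here in & Theorem~\ref{thm:low} & Theorem~\ref{thm:low}
      & Theorem~\ref{thm:low} & Theorem~\ref{thm:high}
  \end{tabular}
  \medskip
  \caption{Modal separability of $\muML$-formulae~\cite{JK26}.}
  \label{tab:main}
\end{table}

The upper bounds in~\cite{JK26} start from a translation into parity tree
automata. For the first three classes, separate arguments turn bisimilar
prefixes of models into isomorphic ones, to which pumping applies. For the
fourth, an automaton for bisimulation quotients is built by means of a parity
game and a further determinization. We observe that none of these
constructions is needed. The subformulae true at the root of a tree are
determined by its label and by the subformulae true at its children. So once
a satisfiability test has told us which types exist, fixpoints play no further
role, and one recursion decides which types occur together in $m$-bisimilar
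trees. For the first three classes it suffices to run it on pairs of types.

The \TwoExpTime\ lower bound in~\cite{JK26} writes the configurations of a
machine along paths of exponential length, compares them using two counters
and propagated markers, and extracts a computation by a limit construction.
This gives hardness for separators with a restricted signature, and a second
reduction removes the restriction. In our reduction configurations are never
written down. A point records one instruction and the head position, and all
we check about a tape cell is that what is read from it is what was last
written to it. The only data to be hidden from the separator is the address of
the cell being checked. This address never changes, so it can be stored deep
in the computation tree itself, and no second reduction is needed.

Several ingredients are taken from earlier work. Sets of types realized in
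bisimilar points, called mosaics, extend Pratt's type elimination~\cite{Pra79}
and are an established tool for interpolant existence in logics without
fixpoints~\cite{JW21,AJMOW23,JKW26}. Our recursion is closest to the versions
with counting in~\cite{KTWZ25,JKW25}. That types compose in $\muML$ is known
in much greater generality~\cite{BDK14}; we prove the easy case we need by the
argument underlying guarded normal forms~\cite{Koz83}. The gadget that forces
exponentially many bisimilar subtrees, and the idea of hiding a proposition
behind reachability, are adapted from~\cite{JK26}. Giving each bisimilar copy
one tape cell to check goes back to~\cite{JW21,AJMOW23}, and resembles Kozen's
hardness proof for intersections of automata~\cite{Koz77}.

Apart from textbook facts on bisimulation and complexity classes, we assume
only the classical upper bounds for $\muML$-satisfiability. These are usually
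proved with automata, but they are already a special case of
Table~\ref{tab:main}: the formulae $\varphi$ and $\top$ are separable iff
$\varphi$ is unsatisfiable. No result of~\cite{JK26} or~\cite{Ott99} is used.

Section~\ref{sec:prelims} collects the background, and
Section~\ref{sec:foundations} presents the recursion and the cell formula.
Section~\ref{sec:low} applies them to words, binary trees and all models, and
Section~\ref{sec:high} to outdegree $d\geq3$. Section~\ref{sec:final} derives
the bound on the size of separators.

\section{Preliminaries}\label{sec:prelims}

Formulae of $\muML$ are built from propositions $a$ and variables $x$ by the
grammar
\[
  \varphi::=\top\mid\bot\mid a\mid\neg a\mid\varphi\vee\varphi\mid
  \varphi\wedge\varphi\mid\Diamond\varphi\mid\Box\varphi\mid x\mid
  \mu x.\varphi\mid\nu x.\varphi,
\]
where $\mu$ and $\nu$ denote least and greatest fixpoints. Those without
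variables and fixpoints form $\ML$. Input formulae are closed but need not be
guarded, and their size is their length. On closed formulae we use $\neg$,
$\to$, $\leftrightarrow$ and the exclusive or $\oplus$ as abbreviations. We
also write $\Box^*\theta=\nu x.(\theta\wedge\Box x)$ and
$\Diamond^*\theta=\mu x.(\theta\vee\Diamond x)$.

Unravelling a pointed Kripke structure preserves all formulae and every bound
on the outdegree, so all our models are trees, with formulae evaluated at the
root. For $d\in\{1,2,\dots,\infty\}$, let $\TT^d$ be the class of finite and
infinite trees in which each point has at most $d$ children, where $d=\infty$
means no restriction. Thus $\TT^1$ is the class of words, and $\TT^\infty$
stands for all models. The \emph{immediate subtrees} of a tree are those
rooted at the children of its root.

\subsection{Bisimulations}

Let $\sigma$ be the finite set of propositions occurring in the formulae under
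discussion. The \emph{color} of a point is the set of members of $\sigma$ true
in it. We write $\M\sim_0\N$ if the roots of $\M$ and $\N$ have the same color,
and $\M\sim_{m+1}\N$ if, in addition, the same $\sim_m$-classes occur among the
immediate subtrees of $\M$ as among those of $\N$. Trees related by $\sim_m$
are \emph{$m$-bisimilar}.

The following facts are standard~\cite{GO07}. The relation $\sim_{m+1}$
refines $\sim_m$. There are finitely many $\sim_m$-classes, each is defined by
a modal formula, and $m$-bisimilar trees agree on all modal formulae over
$\sigma$ of modal depth at most $m$. Finally, \emph{paths can be matched}: if
$\M\sim_{k+m}\N$, then for each path of length $k$ from the root of $\M$ there
is an equally colored path from the root of $\N$ such that the subtrees at
their ends are $m$-bisimilar.

\subsection{Satisfiability}

We use the following result as a black box.

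\begin{thm}[\cite{EJ88,Var88,KSV02}]\label{thm:sat}
  For each fixed $d\in\{1,2,\dots,\infty\}$, satisfiability of
  $\muML$-formulae over $\TT^d$ is in \ExpTime. Over $\TT^1$ it is in \PSpace.
\end{thm}

The case $d=\infty$ is in~\cite{EJ88}. Finite $d$ is covered by the graded
$\mu$-calculus~\cite{KSV02}, in which $\TT^d$ is definable. Infinite words are
treated in~\cite{Var88}; to include finite ones, pad them and relativize the
modalities to a fresh proposition marking the original positions.

\subsection{Alternating Machines}

We present alternating Turing machines in a form that leaves the tape implicit.
A \emph{machine} has finite sets of states and symbols, an initial state $q_0$,
a number $n\geq1$ given in unary, and a set of \emph{instructions}
$(q,a,a',D,P)$, where $D\in\{-1,0,1\}$ and $P$ is a set of one or two states.
Its tape has cells $0,\dots,2^n-1$ and is initially blank. The instruction
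means: in state $q$, read $a$, write $a'$, move by $D$, and continue from every
state in $P$. The choice among applicable instructions is existential.

Formally, a \emph{run} is a tree in which each point carries one instruction
and one head \emph{position} $h<2^n$, subject to two conditions.
\begin{enumerate}
  \item[(R1)] The root has state $q_0$ and position $0$. If a point carries
    $(q,a,a',D,P)$ and $h$, then all its children have position
    $h+D\bmod 2^n$, and each state in $P$ is the state of some child.
  \item[(R2)] Each point reads the symbol written at its nearest proper
    ancestor with the same position, or the blank if there is no such
    ancestor.
\end{enumerate}
An \emph{$m$-run} is defined in the same way, except that (R2) is required only
at points of depth at most $m$. By (R1), runs have no leaves. The next lemma
restates the characterization of deterministic time by alternating space.

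\begin{lem}\label{lem:machine}
  Let $L\in\TwoExpTime$. From an input $w$ one can compute in polynomial time a
  machine which has a run in $\TT^2$ if $w\in L$, and for some $m$ has no
  $m$-run if $w\notin L$. If $L\in\ExpTime$, then $2^n$ can be taken polynomial
  in $|w|$. If $L\in\PSpace$, then moreover the run can be taken in $\TT^1$.
\end{lem}

\begin{proof}
  By~\cite{CKS81}, $L$ is decided by a one-tape alternating Turing machine with
  binary branching, all of whose computations halt, in exponential space. For
  $L\in\ExpTime$ polynomial space suffices, and for $L\in\PSpace$ we can also
  take the machine deterministic. Choose $n$ so that $2^n$ cells are enough.

  Start with instructions that write $w$ and return to cell $0$. Turn each
  existential or deterministic transition into an instruction with $|P|=1$.
  Turn each universal step into an instruction $(q,a,a,0,\{q_1,q_2\})$ whose
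  fresh states $q_1,q_2$ then perform the two transitions. Give accepting
  states the idle instructions $(q,a,a,0,\{q\})$, and rejecting states no
  instructions.

  Condition (R2) says that the symbols read are those actually on the tape. So
  an accepting computation tree, prolonged by idling, yields a run. If $w$ is
  rejected, then the universal choices can force a rejecting state within some
  bounded number $m$ of instructions, and there is no $m$-run.
\end{proof}

\section{Foundations of Separability}\label{sec:foundations}

Upper and lower bounds both rest on the usual criterion:
\begin{equation}\label{eq:criterion}
  \varphi,\varphi'\text{ are not separable over }\TT^d
  \iff
  \text{for every $m$ they have $m$-bisimilar models in }\TT^d.
\end{equation}
Indeed, $m$-bisimilar models, with all propositions outside $\sigma$ made
false, rule out separators of modal depth at most $m$. If for some $m$ there
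are no such models, then the union of the $\sim_m$-classes that contain a model
of $\varphi$ from $\TT^d$ is defined by a modal formula, and this formula is a
separator.

In Sections~\ref{sec:types} and~\ref{sec:mosaics} we fix
$\varphi,\varphi'$ and $d\in\{1,2,\dots,\infty\}$, and analyze the right-hand
side of~\eqref{eq:criterion}. Section~\ref{sec:cell} prepares the lower bounds.

\subsection{Types}\label{sec:types}

Rename variables so that each variable $x$ has a unique binder $\eta_x$, of the
form $\mu x.\theta$ or $\nu x.\theta$, in $\varphi$ and $\varphi'$ together.
Let $\Gamma\supseteq\sigma$ be the set of subformulae of $\varphi$ and
$\varphi'$, and let $\ell=|\Gamma|$. We evaluate open subformulae under the
\emph{canonical valuation}: going from outer binders to inner ones, let $x$
denote the set of points satisfying $\eta_x$. Truth at a point then depends only
on the subtree at that point.

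Let $\tp(\M)$ be the set of members of $\Gamma$ true at the root of $\M$. A
\emph{type} is a set $t=\tp(\M)$ with $\M\in\TT^d$, and its \emph{color} is
$t\cap\sigma$. Write $\widehat\gamma$ for $\gamma$ with each free variable $x$
replaced by a fresh proposition $\widehat x$. A set $t\subseteq\Gamma$ is a
type iff
\[
  \bigwedge_{\gamma\in t}\widehat\gamma\ \wedge
  \bigwedge_{\gamma\in\Gamma\setminus t}\neg\widehat\gamma\ \wedge\
  \Box^*\bigwedge_x(\widehat x\leftrightarrow\widehat{\eta_x})
\]
is satisfiable over $\TT^d$, because the last conjunct defines the canonical
valuation. This formula has polynomial size. By Theorem~\ref{thm:sat}, we can
therefore list all types in exponential time, and for $d=1$ recognize them in
polynomial space.

A type $t$ \emph{fits} a set $X$ of types if, for all formulae $\Diamond\theta$
and $\Box\theta$ in $\Gamma$ respectively,
\[
  \Diamond\theta\in t\iff\theta\in s\text{ for some }s\in X,\qquad
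  \Box\theta\in t\iff\theta\in s\text{ for all }s\in X.
\]
The following lemma is all we need to know about fixpoints.

\begin{lem}\label{lem:compose}
  Let $t$ be a type, let the root of $\M\in\TT^d$ have the color of $t$, and
  let $X$ be the set of types of the immediate subtrees of $\M$. Then
  $\tp(\M)=t$ iff $t$ fits $X$.
\end{lem}

\begin{proof}
  ``Only if'' is the semantics of $\Diamond$ and $\Box$. For ``if'', take a
  tree $\N$ of type $t$. The roots of $\M$ and $\N$ have the same color and
  agree on all $\Diamond\theta$ and $\Box\theta$ in $\Gamma$. We show that they
  agree on all of $\Gamma$.

  For a set $V$ of variables, evaluate formulae \emph{under $V$} by changing
  the canonical valuation at the root only, so that exactly the variables in
  $V$ hold there. This does not affect truth at any other point. We claim that
  the two roots agree on each $\gamma\in\Gamma$ under every $V$, and use
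  induction on $\gamma$. Atoms and Boolean connectives are trivial, and
  $\Diamond\theta$ and $\Box\theta$ do not depend on $V$. For fixpoints, note
  that for every monotone operator $G$ on sets and every point $r$,
  \[
    r\in\mu G\iff r\in G(\mu G\setminus\{r\}),\qquad
    r\in\nu G\iff r\in G(\nu G\cup\{r\}).
  \]
  (In the first equivalence, ``$\Leftarrow$'' is monotonicity, and if the right
  side fails, then $\mu G\setminus\{r\}$ is a prefixed point and so contains
  $\mu G$. The second is dual.) Away from the root $r$, the fixpoint $\eta_x$
  coincides with the canonical value of $x$. Hence at the root, $\mu x.\theta$
  holds under $V$ iff $\theta$ holds under $V\setminus\{x\}$, and
  $\nu x.\theta$ holds under $V$ iff $\theta$ holds under $V\cup\{x\}$. This
  completes the induction.

  Applying the claim to the binders $\eta_x$, outermost first, shows that the
  canonical valuations agree at the two roots. Applying it with this common
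  $V$ gives $\tp(\M)=\tp(\N)$.
\end{proof}

\subsection{Mosaics}\label{sec:mosaics}

We now determine which types can occur in the same $\sim_m$-class.

\begin{defi}
  A nonempty set $S$ of types is an \emph{$m$-mosaic} if there are pairwise
  $m$-bisimilar trees $\M_t\in\TT^d$, $t\in S$, with $\tp(\M_t)=t$. The family
  of all $m$-mosaics is denoted by $K_m$.
\end{defi}

Thus $K_0$ consists of the nonempty sets of types of a single color. The finite
families $K_0\supseteq K_1\supseteq\cdots$ are eventually equal to some
$K_\infty$, and~\eqref{eq:criterion} becomes
\begin{equation}\label{eq:limit}
  \varphi,\varphi'\text{ are not separable over }\TT^d
  \iff
  \{t,t'\}\in K_\infty\text{ for some }t\ni\varphi\text{ and }t'\ni\varphi',
\end{equation}
where $t=t'$ is allowed. Say that a finite, possibly empty list
$S_1,\dots,S_k$ of sets of types \emph{supports} a type $t$ if there are
nonempty sets $X_i\subseteq S_i$ such that
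\[
  |X_1|+\dots+|X_k|\leq d
  \qquad\text{and}\qquad
  t\text{ fits }X_1\cup\dots\cup X_k.
\]
Note that this forces $k\leq d$.

\begin{lem}\label{lem:step}
  A set $S\in K_0$ belongs to $K_{m+1}$ iff some list of members of $K_m$
  supports every $t\in S$.
\end{lem}

\begin{proof}
  ``$\Rightarrow$''. Let the trees $\M_t$ witness $S\in K_{m+1}$. The same
  $\sim_m$-classes $E_1,\dots,E_k$ occur among the immediate subtrees of each
  $\M_t$. Let $X_{t,i}$ be the set of types of the immediate subtrees of $\M_t$
  that lie in $E_i$. Then $S_i=\bigcup_{t\in S}X_{t,i}$ is an $m$-mosaic, and
  the sets $X_{t,i}$ show that $S_1,\dots,S_k$ supports $t$.

  ``$\Leftarrow$''. Let $S_1,\dots,S_k$ support each $t\in S$ by means of sets
  $X_{t,i}$, and let the trees $\N_{i,s}$, $s\in S_i$, witness $S_i\in K_m$.
  Form $\M_t$ by placing a copy of $\N_{i,s}$, for each $i\leq k$ and
  $s\in X_{t,i}$, below a root with the color of $t$. Then $\M_t\in\TT^d$, and
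  $\tp(\M_t)=t$ by Lemma~\ref{lem:compose}. As no $X_{t,i}$ is empty, the same
  $\sim_m$-classes occur below all these roots. So the $\M_t$ are pairwise
  $(m+1)$-bisimilar.
\end{proof}

\subsection{Checking One Tape Cell}\label{sec:cell}

Fix a machine. We describe its runs using one proposition for each instruction
and propositions $h_0,\dots,h_{n-1}$ for the bits of the position. Let
$\mathsf{one}$ say that exactly one instruction holds. Let $\mathsf{state}_q$,
$\mathsf{read}_a$ and $\mathsf{write}_a$ be the disjunctions of the
instructions that have state $q$, read $a$, and write $a$, respectively. For
$D=0,1,-1$, bit $j$ of $h+D\bmod 2^n$ is given by
\[
  \alpha_{0,j}=h_j,\qquad
  \alpha_{1,j}=h_j\oplus\bigwedge_{k<j}h_k,\qquad
  \alpha_{-1,j}=h_j\oplus\bigwedge_{k<j}\neg h_k.
\]
So (R1) is expressed by the formula $\rho$ below:
\begin{align*}
  \mathsf{move}_D&=\bigwedge_{j<n}\big((\alpha_{D,j}\to\Box h_j)\wedge
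    (\neg\alpha_{D,j}\to\Box\neg h_j)\big),\\
  \rho&=\mathsf{state}_{q_0}\wedge\bigwedge_{j<n}\neg h_j\wedge
    \Box^*\Big(\mathsf{one}\wedge\bigwedge_{\iota=(q,a,a',D,P)}
    \big(\iota\to(\mathsf{move}_D\wedge
    \bigwedge_{q'\in P}\Diamond\mathsf{state}_{q'})\big)\Big).
\end{align*}
For (R2), let $b_0,\dots,b_{n-1}$ be placeholders for the address of one cell,
and put
\begin{align*}
  \mathsf{here}&=\bigwedge_{j<n}(h_j\leftrightarrow b_j),\\
  \mathsf{first}_a&=\nu x.\big((\mathsf{here}\wedge\mathsf{read}_a)\vee
    (\neg\mathsf{here}\wedge\Box x)\big),\\
  \chi&=\rho\wedge\mathsf{first}_{\mathsf{blank}}\wedge
    \Box^*\bigwedge_a\big((\mathsf{here}\wedge\mathsf{write}_a)\to
    \Box\,\mathsf{first}_a\big).
\end{align*}
The formula $\mathsf{first}_a$ says that on each path starting at the current
point, the first visit to the cell, if any, reads $a$. The size of $\chi$ is
polynomial in the size of the machine.

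For $i<2^n$, let $\chi_i$ be $\chi$ with each $b_j$ replaced by $\top$ or
$\bot$ according to bit $j$ of $i$. Then $\chi_i$ says precisely that (R1)
holds and that (R2) holds at all points with position $i$.

\begin{lem}\label{lem:cell}
  Every run satisfies all $\chi_i$. If the formulae $\chi_i$, $i<2^n$, have
  pairwise $m$-bisimilar models $\N_i\models\chi_i$, then the machine has an
  $m$-run.
\end{lem}

\begin{proof}
  The first statement is clear. For the second we show that $\N_0$, which
  satisfies (R1), is an $m$-run. Let $v$ be a point of $\N_0$ of depth at most
  $m$, and let $i$ be its position. The path from the root to $v$ is matched by
  an equally colored path in $\N_i$, and (R2) holds at the end of that path.
  Whether (R2) holds at a point depends only on the colors along the path
  leading to it, so it holds at $v$.
\end{proof}

\section{Unary, Binary, and Unrestricted Case}\label{sec:low}

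These three classes can be handled together.

\begin{thm}\label{thm:low}
  Modal separability and modal definability of $\muML$-formulae are
  \PSpace-complete over $\TT^1$, and \ExpTime-complete over $\TT^2$ and over
  all models.
\end{thm}

What the classes have in common is that mosaics with more than two elements are
never needed. Let $K'_m=\{S\in K_m\mid |S|\leq2\}$.

\begin{lem}\label{lem:pairs}
  Let $d\in\{1,2,\infty\}$. A set $\{t,t'\}\in K'_0$ belongs to $K'_{m+1}$ iff
  some list of at most $2\ell$ members of $K'_m$ supports both $t$ and $t'$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:step}, it suffices to bring a list $S_1,\dots,S_k$ of
  $m$-mosaics that supports $t$ and $t'$ into this form. Let
  $X_i,X'_i\subseteq S_i$ be the sets chosen for $t$ and $t'$. For each $i$,
  choose $\max(|X_i|,|X'_i|)$ pairs $(s,s')\in X_i\times X'_i$ whose first
  components exhaust $X_i$ and whose second components exhaust $X'_i$. In total
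  there are at most $d$ pairs. This is clear if $d=\infty$ or $k\leq1$, and
  otherwise $k=d=2$, so all $X_i$ and $X'_i$ are singletons.

  Each $\{s,s'\}$ is contained in some $S_i$ and hence lies in $K'_m$. The list
  of these sets supports $t$ by means of the singletons $\{s\}$, and $t'$ by
  means of the singletons $\{s'\}$. To shorten it, keep one pair with
  $\theta\in s$ for each $\Diamond\theta\in t$, one pair with $\theta\notin s$
  for each $\Box\theta\in\Gamma\setminus t$, and likewise for $t'$ and $s'$.
  This leaves at most $2\ell$ pairs. The remaining requirements of fitting are
  universal, so they survive the deletion of the other pairs.
\end{proof}

For $d=3$ the count in this proof fails: sizes $2,1$ for $t$ and $1,2$ for $t'$
need four pairs. This is what happens in Example~\ref{ex:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
  It suffices to prove the upper bounds for separability and the lower bounds
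  for definability.

  By Lemma~\ref{lem:pairs}, each term of the sequence
  $K'_0\supseteq K'_1\supseteq\cdots$ determines the next one. Since
  $|K'_0|\leq4^\ell$, the sequence is constant from $m=4^\ell$ on. Once the
  types are listed, each step takes time $2^{O(\ell^2)}$ by trying all lists.
  So~\eqref{eq:limit} can be tested in exponential time.

  For $d=1$ a supporting list has at most one member. To verify $S\in K'_m$,
  first check $S\in K'_0$. Accept if $m=0$ or if the empty list supports all
  members of $S$. Otherwise guess a set $S_1$ of at most two types that supports
  all members of $S$, and continue with $S_1$ and $m-1$. Started with
  $m=4^\ell$ in binary and a guessed set $\{t,t'\}$ as in~\eqref{eq:limit}, this
  recognizes non-separability in nondeterministic polynomial space. Savitch's
  theorem gives the \PSpace\ bound.

  For the lower bounds, let $L\in\PSpace$ if $d=1$, and $L\in\ExpTime$
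  otherwise. Given $w$, take the machine of Lemma~\ref{lem:machine} and a fresh
  proposition $p$. As $2^n$ is polynomial in $|w|$, the formula
  \[
    \varphi=\Diamond^*p\wedge\bigwedge_{i<2^n}\chi_i
  \]
  can be computed in polynomial time. If $w\notin L$, then $\varphi$ is
  unsatisfiable by Lemma~\ref{lem:cell}, so it is defined by $\bot$. If
  $w\in L$, take a run in $\TT^d$. With $p$ false everywhere it is a model of
  $\neg\varphi$, and with $p$ true exactly at depths greater than $m$ it is a
  model of $\varphi$. These models are $m$-bisimilar and $m$ is arbitrary, so
  $\varphi$ is not definable. Since \PSpace\ and \ExpTime\ are closed under
  complement, hardness follows.
\end{proof}

\section{Ternary and Beyond}\label{sec:high}

In the remaining cases large mosaics do matter, and they cost one exponential.

\begin{thm}\label{thm:high}
  For each finite $d\geq3$, modal separability of $\muML$-formulae over $\TT^d$
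  is \TwoExpTime-complete.
\end{thm}

\subsection{Proof of the Lower Bound}

The conjunction $\bigwedge_i\chi_i$ is now too long to write down. Instead, one
formula will demand a separate subtree for each $\chi_i$, and the other will
offer only one subtree to match them all.

Let $L\in\TwoExpTime$. Given $w$, take the machine of Lemma~\ref{lem:machine},
choosing the tape long enough that $2^n\geq d$. Let $f,p_0,\dots,p_{n-1}$ be
fresh propositions, where $f$ marks \emph{filler} children, and put
$\beta_j=\Diamond^*p_j$. The \emph{address} of a point is the number below $2^n$
whose bit $j$ is $1$ iff the point satisfies $\beta_j$. Let $\mathsf{adr}_k$ be
the conjunction of formulae $\beta_j$ and $\neg\beta_j$ saying that the address
is $k$.

Let $\varphi_0$ be $\chi$ with each $b_j$ replaced by $\beta_j$, so that
\begin{equation}\label{eq:address}
  \text{a tree in which all points have address $i$ satisfies $\varphi_0$ iff
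  it satisfies $\chi_i$.}
\end{equation}
Let $\varphi'_0=\top$, and for $j<n$ put
\begin{align*}
  \varphi_{j+1}&=\Diamond(\neg f\wedge\Box^*\neg\beta_j)\wedge
    \Diamond(\neg f\wedge\Box^*\beta_j)\wedge\Box(f\vee\varphi_j),\\
  \varphi'_{j+1}&=\Diamond(\neg f\wedge\varphi'_j)\wedge
    \bigwedge_{k=1}^{d-1}\Diamond(f\wedge\mathsf{adr}_k).
\end{align*}
The formulae $\varphi_n,\varphi'_n$ are computable from $w$ in polynomial time.
The next two claims show that they are separable iff $w\notin L$, which proves
hardness.

\begin{clm}
  If $\varphi_n,\varphi'_n$ are not separable over $\TT^d$, then $w\in L$.
\end{clm}

\begin{proof}
  Fix $m$. By~\eqref{eq:criterion} there are $\M\models\varphi_n$ and
  $\M'\models\varphi'_n$ in $\TT^d$ with $\M\sim_{n+m}\M'$. Call a path of
  length $n$ from the root \emph{clean} if no point on it after the root
  satisfies $f$.

  A point of $\M'$ satisfying $\varphi'_{j+1}$ has $d-1$ filler children with
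  distinct addresses. So it has exactly one other child, and that child
  satisfies $\varphi'_j$. Hence $\M'$ has exactly one clean path. Let $\N'$ be
  the subtree at its end.

  For $i<2^n$, walk down from the root of $\M$, following for $j=n-1,\dots,0$
  the first or the second diamond of $\varphi_{j+1}$ according to whether bit
  $j$ of $i$ is $0$ or $1$. This gives a clean path. The subtree $\N_i$ at its
  end satisfies $\varphi_0$, and the $\Box^*$-formulae met on the way give all
  its points address $i$. So $\N_i\models\chi_i$ by~\eqref{eq:address}.

  A clean path can only be matched by a clean path, so $\N_i\sim_m\N'$ for all
  $i$. By Lemma~\ref{lem:cell} the machine has an $m$-run. As $m$ was
  arbitrary, $w\in L$.
\end{proof}

\begin{clm}
  If $w\in L$, then $\varphi_n,\varphi'_n$ are not separable over $\TT^d$.
\end{clm}

\begin{proof}
  Fix $m$ and a run in $\TT^2$, with $f$ and all $p_j$ false. For $i<2^n$,
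  obtain $\R_i$ from this run by writing the bits of $i$ into
  $p_0,\dots,p_{n-1}$ at all points of depth greater than $m$. Since the run has
  no leaves, all points of $\R_i$ have address $i$. So $\R_i\models\varphi_0$ by
  Lemma~\ref{lem:cell} and~\eqref{eq:address}. Let $\F_i$ be $\R_i$ with $f$
  made true at the root. The $\R_i$ are pairwise $m$-bisimilar, and so are the
  $\F_i$.

  Write $\langle\N_1,\dots,\N_k\rangle$ for the tree with a root of empty color
  and the listed immediate subtrees. Define $\M_{j,i}$, for multiples $i<2^n$ of
  $2^j$, and $\M'_j$ by induction on $j\leq n$:
  \begin{align*}
    \M_{0,i}&=\R_i, &
    \M_{j+1,i}&=\langle\M_{j,i},\,\M_{j,i+2^j},\,\F_i\rangle,\\
    \M'_0&=\R_0, &
    \M'_{j+1}&=\langle\M'_j,\,\F_1,\dots,\F_{d-1}\rangle.
  \end{align*}
  These trees are in $\TT^d$ because $d\geq3$. Immediate inductions give
  $\M'_j\models\varphi'_j$ and $\M_{j,i}\sim_m\M'_j$.

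  We also have $\M_{j,i}\models\varphi_j$. In the induction step only the two
  diamonds of $\varphi_{j+1}$ need checking. The tree $\M_{j,i}$ is assembled
  from pieces $\R_k$ and $\F_k$ with $i\leq k<i+2^j$. If $2^{j+1}$ divides $i$,
  then bit $j$ is $0$ in all these $k$, so $p_j$ holds nowhere in $\M_{j,i}$.
  In $\M_{j,i+2^j}$, bit $j$ is $1$ for all pieces, so $p_j$ is reachable from
  every point. Thus these two trees witness the two diamonds in $\M_{j+1,i}$.

  Hence $\M_{n,0}$ and $\M'_n$ are $m$-bisimilar models of $\varphi_n$ and
  $\varphi'_n$, and~\eqref{eq:criterion} applies.
\end{proof}

\subsection{Proof of the Upper Bound}

List the types. There are at most $2^\ell$ of them, so $|K_0|\leq2^{2^\ell}$. By
Lemma~\ref{lem:step}, we can compute $K_{m+1}$ from $K_m$ in doubly exponential
time by trying all lists of at most $d$ mosaics and all choices of subsets
$X_i$. The sequence decreases and each term determines the next, so it reaches
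$K_\infty$ within $|K_0|$ steps. Then~\eqref{eq:limit} decides separability.
This completes the proof of Theorem~\ref{thm:high}.\qed

\section{Final Discussion}\label{sec:final}

Theorems~\ref{thm:low} and~\ref{thm:high} together give all of
Table~\ref{tab:main}. We have not revisited the further results of~\cite{JK26}
on interpolant existence, graded modalities, and the construction of separators
under bounded outdegree.

Working with types has one more benefit. Over all models, the separators
constructed in~\cite{JK26} have doubly exponential \emph{DAG-size}, that is,
number of distinct subformulae, and the optimal DAG-size is left open
in~\cite[Section~8.2]{JK26}. Carrying out their induction on modal depth with
types in place of automaton states saves an exponential.

\begin{prop}\label{prop:dag}
  If $\varphi,\varphi'$ are separable over all models, then a separator,
  represented as a DAG, can be computed in exponential time.
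\end{prop}

\begin{proof}
  Let $d=\infty$. For a type $t$, let $A_t$ be the set of types $s$ such that
  $\theta\in s$ for all $\Box\theta\in t$, and $\theta\notin s$ for all
  $\Diamond\theta\in\Gamma\setminus t$. Let $\mathcal W_t$ consist of the sets
  $\{s\in A_t\mid\theta\in s\}$ for $\Diamond\theta\in t$ and
  $\{s\in A_t\mid\theta\notin s\}$ for $\Box\theta\in\Gamma\setminus t$. Then
  $t$ fits $X$ iff $X\subseteq A_t$ and $X$ meets every member of
  $\mathcal W_t$. Let $\psi_{0,t}$ be the conjunction of literals describing the
  color of $t$, and put
  \[
    \psi_{m+1,t}=\psi_{0,t}\wedge\Box\bigvee_{s\in A_t}\psi_{m,s}\wedge
    \bigwedge_{W\in\mathcal W_t}\Diamond\bigvee_{s\in W}\psi_{m,s}.
  \]
  By induction on $m$, every tree of type $t$ satisfies $\psi_{m,t}$.

  Conversely, every model of $\psi_{m,t}$ is $m$-bisimilar to a tree of type
  $t$. This is clear for $m=0$, so let $\M\models\psi_{m+1,t}$. For each
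  $\sim_m$-class $E$ occurring among the immediate subtrees of $\M$ and each
  $s\in A_t$, take one tree of type $s$ from $E$ if there is one. Place these
  trees below a root with the color of $t$. By the induction hypothesis, the
  box conjunct ensures that every such $E$ contributes a tree, and the diamond
  conjuncts ensure that every $W\in\mathcal W_t$ is met. So the result is
  $(m+1)$-bisimilar to $\M$, and has type $t$ by Lemma~\ref{lem:compose}.

  Now let $m=4^\ell$ and $\psi=\bigvee_{t\ni\varphi}\psi_{m,t}$. Then
  $\varphi\models\psi$. A model of $\psi\wedge\varphi'$ would give
  $\{t,t'\}\in K'_m\subseteq K_\infty$ with $\varphi\in t$ and $\varphi'\in t'$,
  contradicting separability by~\eqref{eq:limit}. So $\psi$ is a separator. Once
  the types are listed, its DAG can be written down in time $2^{O(\ell)}$.
\end{proof}

One exponential is unavoidable. Let
$\xi=\bigwedge_{j<n}\neg h_j\wedge\Box^*(\Diamond\top\wedge\mathsf{move}_1)$,
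which makes the position count the depth modulo $2^n$. The formulae
$\xi\wedge\Box^*(p\leftrightarrow\bigwedge_{j<n}h_j)$ and
$\xi\wedge\Box^*\neg p$ have size polynomial in $n$ and are separated by
$\Diamond^{2^n-1}p$. They have $(2^n-2)$-bisimilar models, so every separator
has modal depth, and hence DAG-size, at least $2^n-1$.

\end{document}
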